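# Search planning from stochastic drift ensembles in the ocean: application of a multi-rate allocation algorithm

Claude

*Autonomous unpublished manuscript*

## Abstract

This study asks how well a search at sea can be planned from $N$ simulated drift trajectories. Density clustering of a Leeway ensemble gives convex search areas and containment estimates, but neither comes with a guarantee. We replace it by an allocation procedure that applies to every law of drift, every concave detection function and a search spread over $T$ times. With no extra search effort, its probability of success falls short of the best plan of $k$ convex sweeps by at most a constant times $\sqrt{k\ln(ekT)/N}$. The procedure runs in polynomial time, does not need to know $k$, and reports a lower confidence bound on its own success. A shear flow in a periodic channel shows that, for the probability of containment, no method can improve this rate, logarithm included. The results are theoretical, and no simulations are reported.

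## 1. Introduction

In search and rescue (SAR), a finite ensemble of simulated drifters must be turned into a decision about where to look. Breivik and Allen [1] represented the search area by the convex hull of a Leeway ensemble. Shchekinova and Kumkar [2] localized the search by density clustering [3]. They drew a convex polygon around each cluster and took the cluster's share of the ensemble as its probability of containment (POC). That share is measured on the points that defined the polygon, so it can overstate the true POC. The polygons also need not be the best use of the available effort.

Optimal allocation of effort is classical when the law of the target is known [4, 5]. Planning from sampled trajectories is used operationally [6] and has been studied as sample average approximation [7, 8].

Statistical guarantees for small regions of high probability are of two kinds. The first kind assumes a density with some regularity. It includes work on convex regions [9–12] and the recent minimax theory for smooth densities [13]. Stranded drifters lie on the coastline and have no density.

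The second kind allows any law but restricts the competing regions to a class of finite Vapnik–Chervonenkis (VC) dimension [14]. The closest efficient methods are those of Gao, Shan, Srinivas and Vijayaraghavan. They compete with unions of $k$ intervals on the line [15], and with unions of $k$ balls at the cost of a multiplicative loss in volume [16]. Convex sets have infinite VC dimension, so these results do not cover them.

Here we remove both restrictions in the plane, allow the target to move, and determine the optimal error. We know of no earlier result of this kind. The weight update adapts known online methods with several learning rates [17–19], and the averaging step follows [20]. The geometry uses Archimedes' subdivision of a convex segment (see [21]) and the idea of chaining [22]. The main new step is to represent any convex plan by triangles whose learning rates grow as their areas shrink, at no cost in effort.

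Two cases are studied: (1) arbitrary drift, which gives the upper bound, and (2) a shear flow, which gives the matching lower bound.

## 2. Model

### 2.1 Model description

The Leeway model moves an object with the sum of the current, a wind-induced velocity and random perturbations [1, 2]. We use only the resulting law $\mu$ of the positions

$$X=(X(1),\dots,X(T))$$

at the $T$ search times, in an equal-area chart. The law of $X(t)$ is $\mu_t$. A drifter that leaves the grid receives a dummy position that lies in no region.

The area of a set $D$ is $|D|$. The letter $c$ denotes positive absolute constants that may change from line to line.

### 2.2 Search plans

A *plan* $z=(z_1,\dots,z_T)$ consists of nonnegative coverage functions on the plane. Its effort at time $t$ is $E_t(z)=\int z_t$. It is *feasible* if

$$E_t(z)\le A_t\ \text{ for all } t,\qquad \sum_tE_t(z)\le A,$$

where the budgets lie in $(0,\infty]$. The exposure of a trajectory and the probability of success (POS) are

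$$z[X]=\sum_t z_t(X(t)),\qquad \mathrm{POS}(z)=\mathbb E\,b(z[X]).$$

The detection function $b:[0,\infty)\to[0,1]$ is concave and nondecreasing, with $b(s)\le s$. It is therefore 1-Lipschitz, and $b(s/\kappa)\ge b(s)/\kappa$ for $\kappa\ge1$. Koopman's law $1-e^{-s}$ is one example. Another is the *containment law* $\min(s,1)$, for which the POS of an indicator function is the POC of the set.

A *sweep* $(t,C,w)$ applies coverage $w\ge0$ to a compact convex set $C$ at time $t$. A *convex plan of size $k$* is a finite sum of sweeps whose coverages add up to at most $k$. The sets may overlap. The benchmark is

$$V_k(\mu)=\sup\{\mathrm{POS}(z):\ z\text{ is a feasible convex plan of size }k\}.$$

It is at least the true success of any $k$ cluster polygons, each swept once within the budget, however the clusters are chosen.

## 3. Methods

Let $N=2n$ with $n\ge16$. A pilot half of the ensemble defines candidate regions. The other half, $X_1,\dots,X_n$, allocates effort among them.

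### 3.1 Candidate regions

Put $n_l=\min(n,16^{2^l})$ for $l=0,\dots,L$, where $L$ is the first index with $n_L=n$. Then

$$n_l\le n_{l-1}^2,\qquad \prod_{i\le l}n_i\le n_l^3,\qquad \sum_l 1/n_l\le1 .$$

A *wedge* is the closed convex angle with apex at one point and sides through two others, the three points not being collinear. From the first $n_l$ pilot positions at time $t$, form the family $\mathcal H_{t,l}$ consisting of:

- the empty set;
- all segments between these positions, including single points;
- all bounded intersections of three wedges built from these positions.

This family has at most $n_l^{10}$ members. A *region of level $l$* at time $t$ is a set

$$D=H_l\setminus(H_0\cup\dots\cup H_{l-1}),\qquad H_i\in\mathcal H_{t,i}.$$

There are at most $n_l^{30}$ such regions.

A *rate* is a power of two in $[n^{-1/2},1/2]$. An *element* $a=(t_a,l_a,D_a,p_a)$ consists of a time, a level, a region of that time and level, and a rate. Its initial weight is $\omega_a=1/(Tn_{l_a}^{31})$. The reciprocals of the rates sum to at most $2\sqrt n$, so

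$$\sum_a\omega_a/p_a\le2\sqrt n. \tag{1}$$

Let $\chi_a[X]=\mathbf 1\{X(t_a)\in D_a\}$. Nonnegative weights $w=(w_a)$ define a plan $z_w$ and a discounted plan $\tilde z_w$ by

$$z_w[X]=\sum_aw_a\chi_a[X],\qquad \tilde z_w[X]=\sum_a(1-p_a)w_a\chi_a[X].$$

We call $w$ feasible if $z_w$ is feasible.

### 3.2 Allocation procedure

Positive weights $u$ are *trimmed* to the budget by

$$\Pi(u)_a=u_a\exp(-p_a|D_a|\,\nu_{t_a}),\qquad \nu_t=\max(\lambda,\lambda_t).$$

Here $\lambda_t\ge0$ is the least value of $\nu_t$ that meets the budget $A_t$. Then $\lambda\ge0$ is the least value that meets the total budget $A$. These values exist because the efforts decrease continuously to zero as the multipliers grow.

Start from $w^1=\Pi(\omega)$. For $i=1,\dots,n$:

1. Record the score $S_i=b(z_{w^i}[X_i])$ and the right derivative $\alpha_i=b'(z_{w^i}[X_i])\in[0,1]$.
2. Set $u_a=w^i_a\,(1+p_a\alpha_i\chi_a[X_i])$.
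3. Set $w^{i+1}=\Pi(u)$.

The output is the feasible plan $\hat z=\frac1n\sum_i z_{w^i}$ together with the mean score $\hat S=\frac1n\sum_iS_i$.

There are at most $Tn^{31}$ elements, and each step solves at most $T+1$ monotone scalar equations. The number of arithmetic operations and scalar root findings is therefore polynomial in $N$ and $T$. There is no tuning parameter.

## 4. Ensemble data

We assume only that the $N$ trajectories are independent draws from $\mu$. For the Leeway model, this means that each member receives its own release point, leeway coefficients, orientation and perturbations. In particular, the initial left or right orientation is drawn by a coin toss.

The law may have atoms, filaments or mass on the coast, and the motion need not be Markovian. All guarantees refer to the model law. If the real law differs from it by $d$ in total variation, every POS changes by at most $d$.

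## 5. Case study I: arbitrary drift

Consider first drifters stranded uniformly on a circular shore of radius one. The hull of any cluster meets the circle only at ensemble members, so its true POC is zero. The hull of the whole ensemble has area below $\pi$ and contains 100% of the members, yet it too has true POC zero. The disc has area $\pi$ and POC one.

Thus neither clustering nor maximizing the in-sample POC over convex sets is reliable for all laws. The procedure of Section 3 is.

**Theorem 1.** *For every law $\mu$, detection function, set of budgets, $k\ge1$ and $\delta\in(0,1)$, with probability at least $1-\delta$,*

$$\mathrm{POS}(\hat z)\ \ge\ \hat S-\sqrt{\frac{\ln(3/\delta)}{2n}}\ \ge\ V_k(\mu)-c\sqrt{\frac{k\ln(ekT/\delta)}{N}} .$$

*Consequently,*

$$\mathbb E\,\mathrm{POS}(\hat z)\ge V_k(\mu)-c\sqrt{k\ln(ekT)/N}.$$

The middle expression is computed from the ensemble. It is a valid lower confidence bound, and it is itself nearly as large as the benchmark.

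The proof uses two lemmas, derived in the Appendix. Define

$$\Psi(v,w)=\sum_a\frac1{p_a}\Big(v_a\ln\frac{v_a}{w_a}-v_a+w_a\Big)\ge0,$$

$$\Lambda=\ln(ekT/\delta),\qquad \eta=\sqrt{k\Lambda/n}.$$

**Lemma 1.** *For all feasible weights $v$,*

$$\sum_iS_i\ge\sum_ib(\tilde z_v[X_i])-\Psi(v,\omega).$$

**Lemma 2.** *Let $\eta\le1/2$. With probability at least $1-\delta/3$ over the pilot sample, every feasible convex plan $z^*$ of size $k$ has feasible weights $v$ such that*

$$\mathrm{POS}(\tilde z_v)\ge \mathrm{POS}(z^*)-c\eta,\qquad \Psi(v,\omega)\le cn\eta .$$

*Proof of Theorem 1.* Put $\tau=\sqrt{\ln(3/\delta)/(2n)}$, so that $\tau\le\eta$.

Given the pilot sample and $X_1,\dots,X_{i-1}$, the score $S_i\in[0,1]$ has mean $\mathrm{POS}(z_{w^i})$. By concavity of $b$ and the Azuma–Hoeffding inequality,

$$\mathrm{POS}(\hat z)\ge\frac1n\sum_i\mathrm{POS}(z_{w^i})\ge\hat S-\tau$$

with probability at least $1-\delta/3$.

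The second inequality of the theorem is trivial when $\eta>1/2$. Otherwise fix $z^*$ with $\mathrm{POS}(z^*)\ge V_k-\eta$, and take $v$ from Lemma 2. These weights depend only on the pilot sample. By Hoeffding's inequality,

$$\frac1n\sum_ib(\tilde z_v[X_i])\ge\mathrm{POS}(\tilde z_v)-\tau$$

outside a further event of probability $\delta/3$. Lemma 1 now gives $\hat S-\tau\ge V_k-c\eta$. Integrating the tail bound over $\delta$ gives the bound in expectation. ∎

For a single search time, the plan can be turned into an ordinary search area, as in [2].

**Corollary.** *Let $T=1$ and $0<A<\infty$. A randomized polynomial-time procedure returns a finite union $Q$ of polygons, segments and points. It always satisfies $|Q|\le A$, and for every $\mu$ and every integer $k\ge 1$,*

$$\mathbb E\,\mu(Q)\ \ge\ \sup\Big\{\mu\Big(\bigcup_{i\le k}C_i\Big):\ C_i\text{ compact convex},\ \sum_i|C_i|\le A\Big\}-c\sqrt{\frac{k\ln(ek)}N}.$$

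*Proof.* Run the procedure with the containment law and put $f=\min(\hat z,1)$. This function is constant on the faces of a convex polygonal subdivision of polynomial size, and it vanishes on the unbounded faces.

For a point $x$ in a bounded two-dimensional face, let $\varphi(x)$ be the fraction of that face's area lying to the left of $x$. Put $\varphi=0$ elsewhere. Draw $U$ uniformly from $[0,1]$ and set

$$Q=\{x:(\varphi(x)+U)\bmod1<f(x)\}.$$

Then $|Q|=\int f\le A$, and each point $x$ belongs to $Q$ with probability $f(x)$. Hence $\mathbb E\,\mu(Q)=\mathbb E\,\mathrm{POS}(\hat z)$, and Theorem 1 applies. ∎

The power diagram cuts a union of $k$ discs into $k$ convex sets with disjoint interiors. The corollary therefore covers the planar comparison class of [16], with the coverage measured in expectation and with no loss in area.

## 6. Case study II: shear flow in a periodic channel

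In this section $b(s)=\min(s,1)$, and only the total budget $A<\infty$ is imposed. A *planner* is any rule, possibly randomized and of unlimited computing power, that maps $N$ trajectories to a feasible plan.

**Theorem 2.** *For each $\gamma\in(0,1]$ there is $c_\gamma>0$ with the following property. For all integers $k,T\ge1$ and $N\ge k(kT)^\gamma$, and for every planner $z$, some law $\mu$ satisfies*

$$V_k(\mu)-\mathbb E\,\mathrm{POS}(z)\ge c_\gamma\sqrt{k\ln(ekT)/N}.$$

*For $T=1$ and $N\ge k$, the lower bound $c\sqrt{k/N}$ holds even against the smaller benchmark of $k$ disjoint rectangles, each swept once.*

Together, Theorems 1 and 2 show that the minimax shortfall has exact order $\sqrt{k\ln(ekT)/N}$ in this range.

*Proof.* **Parameters.** Rescale the plane so that $A=k/2$. Put $m=\lfloor(kT)^{\gamma/4}\rfloor$ if $kT\ge K_\gamma$, and $m=1$ otherwise. The constant $K_\gamma$ is fixed below. In both cases $\ln(4m)\ge c_\gamma'\ln(ekT)$ for some $c'_\gamma>0$, and $N\ge km^4$. Set

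$$\beta=2^{11},\quad G=16\beta k,\quad r=\lfloor m^{1/4}\rfloor,\quad \rho=\frac r{\beta m},\quad \varepsilon=\frac14\sqrt{\frac{k\ln(4m)}N}.$$

Then $\varepsilon m\le1/2$.

**Strips.** Let $\mu_0$ be the uniform law on the channel $\Omega=[0,1)\times[0,2G)$, and let $u_j=(y-jx)\bmod 2G$. For $a=(i,j)$ with $1\le i\le G$ and $1\le j\le m$, define the *strip* $\{i-1\le u_j<i\}$ and its *core*

$$K_a=\{i-\tfrac34\le u_j\le i-\tfrac14\}.$$

Let $h_a$ equal $1$ on the core, $-1$ on the rest of the strip, and $0$ elsewhere. Each core has area $1/2$ and $\mu_0$-measure $\sigma=1/(4G)$. Thus $k\sigma=2^{-17}$.

In $L^2(\mu_0)$ we have $\int h_a=0$, $\|h_a\|^2=2\sigma$ and $\langle\mathbf 1_{K_a},h_a\rangle=\sigma$. Section 8.5 shows that

$$\langle h_a,h_{a'}\rangle=\langle\mathbf 1_{K_a},h_{a'}\rangle=0\qquad(a\ne a'). \tag{2}$$

**The laws.** Let the $\theta_a$ be independent Bernoulli$(\rho)$ variables, and call $K_a$ *marked* if $\theta_a=1$. The release point $(x,y)$ has $\mu_0$-density

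$$1+\varepsilon\sum_a\theta_ah_a\in[\tfrac12,\tfrac32].$$

- If $m\le T$, the object follows the shear flow $X(t)=(x,u_t)$. The core $(i,j)$ is then a rectangle at time $j$.
- If $m>T$, then $m\le k\le G$. In this case the object stays at $(x,y)$, and every core is a parallelogram that does not wrap around the channel.

In both cases each core can be searched by one convex sweep, and each map $(x,y)\mapsto X(t)$ preserves area.

**The benchmark.** The channel splits into $1/(k\sigma)$ rectangles of area $A$. One of them contains $X(1)$ with probability at least $k\sigma$, so $V_k\ge k\sigma$ for every $\theta$.

Call $\theta$ *good* if at least $rk$ cores are marked and almost every point lies in at most $r$ marked cores. For good $\theta$, sweep $rk$ marked cores with coverage $1/r$. This plan has size $k$, effort $A$, and exposure at most one. By (2), its POS is $k\sigma(1+\varepsilon)$.

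The number of marked cores has mean $16rk$ and variance at most $16rk$. By Chebyshev's inequality, it is below $rk$ with probability less than $1/8$.

The overlap condition is automatic when $m=1$. Otherwise the core boundaries lie on at most $4m^2G$ lines, which form at most $(4m^2G+1)^2$ cells. Each cell lies in at most $m$ cores. More than $r$ of these are marked with probability at most $(em\rho/r)^r\le e^{-r}$. Since $r$ grows as a positive power of $kT$, we can fix $K_\gamma$ so that $(4m^2G+1)^2e^{-r}\le1/8$.

Thus $\theta$ is good with probability at least $3/4$, and

$$\mathbb E\,V_k\ge k\sigma(1+\tfrac34\varepsilon). \tag{3}$$

**The planner.** Regard $f=\min(z[X],1)$ as a function of the release point. Area preservation gives $\|f\|^2\le\int f\,d\mu_0\le A/(2G)=k\sigma$. By Bessel's inequality, $\sum_a\langle f,h_a\rangle^2\le2k\sigma^2$.

Let $\pi_a$ be the conditional mean of $\theta_a$ given the ensemble. The Cauchy–Schwarz inequality gives

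$$\mathbb E\,\mathrm{POS}(z)\le k\sigma+\varepsilon\,\mathbb E\sum_a\pi_a\langle f,h_a\rangle\le k\sigma+\varepsilon\sigma\Big(2k\sum_a\mathbb E\pi_a^2\Big)^{1/2}.$$

Conditioning also on the other marks can only increase $\mathbb E\pi_a^2$. Given those marks, let $P_0$ and $P_1$ be the densities of the ensemble when $\theta_a=0$ and $\theta_a=1$. The one-drifter densities are at least $1/2$ and differ by $\varepsilon h_a$. Hence

$$\int\frac{\rho^2P_1^2}{\rho P_1+(1-\rho)P_0}\le2\rho^2\int\frac{P_1^2}{P_0}\le2\rho^2(1+4\sigma\varepsilon^2)^N\le4\rho^2\sqrt m .$$

The last step uses $4\sigma\varepsilon^2N\le\frac12\ln(4m)$. Summing over the $mG$ strips gives

$$\sum_a\mathbb E\pi_a^2\le\frac{64kr^2}{\beta\sqrt m}\le\frac k{32}.$$

Therefore $\mathbb E\,\mathrm{POS}(z)\le k\sigma(1+\varepsilon/4)$.

By (3), the shortfall averaged over $\theta$ is at least $k\sigma\varepsilon/2=2^{-18}\varepsilon$. Some $\theta$ attains this value, which proves the first claim. Taking $m=r=1$ proves the second, since both benchmark plans then consist of at most $k$ disjoint rectangles. ∎

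## 7. Conclusions

A search plan can be learned from a drift ensemble with no assumption on the law of drift. It uses no extra effort and comes within order $\sqrt{k\ln(ekT)/N}$ of every convex plan of size $k$. This includes every choice of $k$ cluster polygons. For containment the rate is optimal, and the number of search times enters only through a logarithm.

The results have four limitations:

- The polynomial running time has a high degree, so the full list of regions is not suitable for operations. Lemma 1 and the confidence bound remain valid for any shorter list, such as the cluster hulls of the pilot sample, but the comparison is then only with plans drawn from that list.
- The output need not consist of $k$ convex sets, and travel constraints on the search units are not modeled.
- The constant in the comparison with $V_k$ has not been optimized.
- Optimality is proved for the containment law. Smoother detection functions may allow faster rates.

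## 8. Appendix

### 8.1 Proof of Lemma 1

Let $w=\Pi(u)$, and write $E=\sum_tE_t$. The inequality $e^x-1\ge x$ gives $u_a-w_a\ge w_ap_a|D_a|\nu_{t_a}$. Hence

$$\begin{aligned}\Psi(v,w)-\Psi(v,u)&\le\sum_a\nu_{t_a}|D_a|(v_a-w_a)\\&=\lambda\big(E(z_v)-E(z_w)\big)+\sum_t(\nu_t-\lambda)\big(E_t(z_v)-E_t(z_w)\big)\le0 .\end{aligned}$$

The last step holds because $v$ is feasible and $w$ meets with equality every budget whose multiplier is positive.

In step $i$, put $g_a=\alpha_i\chi_a[X_i]\in[0,1]$. Since $\ln(1+pg)\ge p(1-p)g$,

$$\begin{aligned}\Psi(v,w^i)-\Psi(v,u)&=\sum_a\Big(\frac{v_a}{p_a}\ln(1+p_ag_a)-w^i_ag_a\Big)\\&\ge\alpha_i\big(\tilde z_v[X_i]-z_{w^i}[X_i]\big)\ \ge\ b(\tilde z_v[X_i])-S_i .\end{aligned}$$

The final inequality is concavity of $b$. Trimming does not increase $\Psi(v,\cdot)$, so summing over $i$ and using $\Psi\ge0$ proves the lemma. ∎

### 8.2 Covering a convex set by triangles

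**Lemma 3.** *For $J\ge1$, every compact convex set $C$ is covered by families $\mathcal T_0,\dots,\mathcal T_J$ of closed, possibly degenerate triangles, such that:*

- *$\mathcal T_j$ has at most $2^{j+1}$ members and total area at most $4^{1-j}|C|$;*
- *$\mathcal T_0,\dots,\mathcal T_{J-1}$ together have area at most $|C|$.*

*Proof.* If $C$ has no interior, it is itself a degenerate triangle. Otherwise join a leftmost and a rightmost point of $C$ by a chord. On each side of the chord take a farthest point of $C$. This gives two inscribed triangles, which form $\mathcal T_0$.

The two vertical supporting lines and the two supporting lines parallel to the chord bound a parallelogram containing $C$. It consists of $\mathcal T_0$ and four *corner triangles* of generation 1. Their total area equals that of $\mathcal T_0$, and each has a base with both ends in $C$.

Let $R$ be a corner triangle of positive area with base $PP'$. Let $O$ be a point of $C\cap R$ farthest from the base, at a fraction $\vartheta$ of the height of $R$. Then $C\cap R$ lies in the trapezoid cut from $R$ by the parallel to the base through $O$.

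This trapezoid consists of the *inner triangle* $POP'\subset C$ and two corner triangles of the next generation, with bases $PO$ and $OP'$. The two new corner triangles have total area $\vartheta(1-\vartheta)|R|\le|R|/4$. A corner triangle of zero area is declared inner and has no successors.

For $1\le j<J$, let $\mathcal T_j$ contain the inner triangles cut from generation $j$. Let $\mathcal T_J$ contain the corner triangles of generation $J$. The counts and areas follow by induction. The last claim holds because the triangles of positive area in $\mathcal T_0,\dots,\mathcal T_{J-1}$ lie in $C$ and have disjoint interiors. ∎

### 8.3 Approximating triangles from the pilot sample

**Lemma 4.** *With probability at least $1-\delta/3$, for all $t$ and $l$, every triangle $\Delta$ contains a set $H_l\in\mathcal H_{t,l}$ with*

$$\mu_t(\Delta\setminus H_l)\le c\,\frac{\ln(n_lT/\delta)}{n_l}.$$

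*Proof.* Let $K$ be the convex hull of those of the first $n_l$ pilot positions that lie in $\Delta$. If $K$ has no interior, take $H_l=K$.

Otherwise, for each side of $\Delta$, choose a vertex of $K$ nearest to the line of that side. The wedge spanned by the two edges of $K$ at this vertex contains $K$ and does not cross the line. Let $H_l$ be the intersection of the three wedges. Then $K\subset H_l\subset\Delta$.

In both cases $\Delta\setminus H_l$ contains none of the $n_l$ positions. It is the difference of a triangle and an intersection of at most six half-planes, and such sets form a class of bounded VC dimension.

We apply the $\varepsilon$-net theorem [23]. For a class of VC dimension $d$ and $M\ge2$ independent points, it states that with probability at least $1-\zeta$ every member containing no sample point has measure at most $c(d\ln M+\ln(1/\zeta))/M$. Take $M=n_l$ and $\zeta=\delta/(3Tn_l)$, and sum over $t$ and $l$. ∎

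### 8.4 Proof of Lemma 2

We work on the event of Lemma 4. Note that $\eta\ge n^{-1/2}$.

**Scales.** Let $J\ge1$ be the least integer with $3^J\eta\ge1$. Then $3^J\eta<3$ and $4^{-J}\le\eta$. For $0\le j\le J$, let $p_j$ be the least rate that is at least $\min(3^j\eta,1/2)$. It satisfies

$$p_j\le2\cdot3^j\eta,\qquad 1/p_j\le6/(3^j\eta).$$

For $1\le l\le L$, let $q_l$ be the least rate that is at least $n_{l-1}^{1/4}/\sqrt n$. This number lies in $[n^{-1/2},1/2]$, so $q_l$ is at most twice it.

Put $M_j=(2^je^\Lambda)^8$. Let $l_j$ be the first level with $n_{l_j}\ge M_j$, or $L$ if there is none. Then $n_{l_j}\le M_j^2$. Moreover, $l>l_j$ implies $n_{l-1}\ge M_j$. Since the $n_l$ grow at least geometrically below level $L$,

$$\Gamma:=\sum_jk2^{j+1}\sum_{l>l_j}\frac{\ln n_{l-1}}{n_{l-1}^{1/4}}\le c\sum_jk2^jM_j^{-1/5}\le c\sum_j(k2^j)^{-3/5}\le c. \tag{4}$$

**Construction.** Put $\kappa=1+68\eta$. For each sweep $(t,C,w)$ of $z^*$, cover $C$ as in Lemma 3. For each $\Delta\in\mathcal T_j$, take the sets $H_l\subset\Delta$ of Lemma 4 and form the following pieces:

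- a *head* $H_{l_j}$, with level $l_j$, rate $p_j$ and weight $w/(\kappa(1-p_j))$;
- for each $l_j<l\le L$, a *tail* $H_l\setminus(H_{l_j}\cup\dots\cup H_{l-1})$, with level $l$, rate $q_l$ and weight $w/\kappa$.

Every piece is an element, because the families $\mathcal H_{t,i}$ contain the empty set. The pieces of $\Delta$ are disjoint subsets of $\Delta$ and cover $H_L$. Let $v_a$ be the total weight given to element $a$.

The triangles of generation $j$, counted with the coverages of their sweeps, number at most $k2^{j+1}$.

**Effort.** Since $1/(1-p_j)\le1+2p_j$, the pieces of one sweep use effort at most

$$\frac{w|C|}\kappa\Big(1+4^{1-J}+\sum_j4\cdot3^j\eta\cdot4^{1-j}\Big)\le\frac{w|C|}\kappa(1+4\eta+64\eta)=w|C| .$$

No sweep uses more effort than before, so $v$ is feasible.

**Success.** In $\kappa\tilde z_v$, a head has coverage $w$ and a tail has coverage $(1-q_l)w$. A tail of level $l$ lies in $\Delta\setminus H_{l-1}$. Therefore $\kappa\tilde z_v[X]\ge z^*[X]-R[X]$, where

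$$R[X]=\sum_{(t,C,w)}w\sum_j\sum_{\Delta\in\mathcal T_j}\Big(\mathbf 1\{X(t)\in\Delta\setminus H_L\}+\sum_{l>l_j}q_l\mathbf 1\{X(t)\in\Delta\setminus H_{l-1}\}\Big).$$

The properties of $b$ give

$$\mathrm{POS}(\tilde z_v)\ge\mathrm{POS}(z^*)-\mathbb E R-68\eta .$$

From $n=k\Lambda/\eta^2$ we obtain $\ln(nT/\delta)\le2\Lambda+2J\ln3\le5\Lambda J$. By Lemma 4, the terms of $R$ involving $H_L$ have total mean at most

$$c\,k2^J\Lambda J/n=c\,\eta^2J2^J\le c\,\eta J(2/3)^J\le c\eta .$$

For a tail we have $n_{l-1}\ge M_j\ge T/\delta$, so

$$q_l\,\mu_t(\Delta\setminus H_{l-1})\le c\,n^{-1/2}n_{l-1}^{-3/4}\ln n_{l-1}.$$

By (4), these terms total at most $c\Gamma/\sqrt n\le c\eta$. This proves the first bound of the lemma.

**Divergence.** Write $v_a=\sum_jv_{a,j}$ according to the generation of the triangle. Each triangle gives at most one piece to an element, with weight at most $2w$. Hence $v_{a,j}\le k2^{j+2}$. The log-sum inequality, with weights $2^{-j-1}$, gives

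$$v_a\ln v_a\le\sum_jv_{a,j}\ln(2^{j+1}v_{a,j})\le\sum_jv_{a,j}\ln(8\cdot4^jk).$$

Combining this with (1),

$$\Psi(v,\omega)\le2\sqrt n+\sum_{\text{pieces}}\frac{\text{weight}}{\text{rate}}\,\ln\big(8\cdot4^jkTn_l^{31}\big).$$

For a head, $n_l\le M_j^2$, so the logarithm is at most $c\Lambda(1+j)$. The heads therefore contribute at most

$$c\sum_j\frac{k2^j\Lambda(1+j)}{3^j\eta}\le\frac{ck\Lambda}\eta=cn\eta .$$

For a tail, the logarithm is at most $c\ln n_{l-1}$, and $1/q_l\le\sqrt n\,n_{l-1}^{-1/4}$. The tails therefore contribute at most $c\sqrt n\,\Gamma$. Since $\sqrt n\le n\eta$, the second bound follows. ∎

### 8.5 Orthogonality of the strips

We prove (2). Distinct strips of the same slope are disjoint. For $a=(i,j)$ and $a'=(i',j')$ with $d=j-j'\ne0$, use the coordinates $x$ and $u=u_j$. Then $u_{j'}=u+dx$ modulo $2G$.

Write $h_{a'}=\phi(u_{j'})$, where $\phi$ has period $2G$. On its unit interval, $\phi$ has mean zero and is even about the midpoint. It therefore has a periodic primitive $\Phi$ that is odd about that midpoint and vanishes outside the interval and its periodic copies. Now

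$$\int_0^1\phi(u+dx)\,dx=\frac{\Phi(u+d)-\Phi(u)}d .$$

Since $d$ is an integer, the right side is odd about the midpoint of $[i-1,i]$ on that interval. Both $h_a$ and $\mathbf 1_{K_a}$ depend only on $u$, are supported in $[i-1,i]$, and are even about its midpoint. Both inner products vanish. ∎
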